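\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[all]{xy}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ques}[thm]{Question}

\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}

\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Infinitely Generated Cluster Modular Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The cluster modular group of a quiver consists of the symmetries of its cluster algebra that are induced by mutations, and it generalizes the mapping class group of a surface. We show that this group need not be finitely generated: for an explicit quiver with ten vertices it is virtually free of infinite rank. We then prove that the Bestvina--Brady group of every finite flag complex other than a cone is commensurable with a cluster modular group. In particular, there are cluster modular groups of type $F_n$ but not $F_{n+1}$ for every $n$, and no algorithm decides whether a cluster modular group is finitely presented.
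\end{abstract}

\maketitle

\section{Introduction}

A cluster algebra, in the sense of Fomin and Zelevinsky \cite{FZ}, is built from a quiver $Q$ by iterating a local move called \emph{mutation}. A sequence of mutations may bring the quiver back to itself while changing the cluster variables, and in that case it defines an automorphism of the algebra. These automorphisms form the \emph{cluster modular group} $\Gamma(Q)$ of Fock and Goncharov \cite{FG}, also known as the group of direct cluster automorphisms \cite{ASS}. It is to a cluster variety what the mapping class group is to Teichm\"uller space.

The group has been determined for several families of quivers. For the quiver of a triangulated surface it is, with a few exceptions, the tagged mapping class group \cite{ASS,BS}. Presentations in the exceptional cases of finite mutation type are given in \cite{Fr,I,KG}. For an acyclic quiver it can be read off from the Auslander--Reiten quiver \cite{ASS}, and for Grassmannians there is a conjectural description in terms of braid groups \cite{Fr}. All of these groups are finitely generated.

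Much less is known about an arbitrary quiver. If the mutation class of $Q$ is finite, then finite generation is automatic, because the elements of $\Gamma(Q)$ come from paths in a finite graph. In general this graph is infinite, and Fomin and Neville \cite{FN} have shown that there is no bound on the lengths of its essential cycles in terms of the number of vertices of $Q$. To our knowledge, both parts of the following question have remained open.

\begin{ques}\label{question}
Is the cluster modular group of every quiver finitely generated? When it is finitely generated, is it finitely presented?
\end{ques}

The corresponding question about finite generation of discrete automorphism groups of projective varieties was answered in the negative by Lesieutre \cite{Le}. We show that the same happens here.

\begin{thm}\label{introten}
There is a quiver with ten vertices whose cluster modular group is not finitely generated.
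\end{thm}

The second part of Question \ref{question} also has a negative answer, as do its higher analogues. Bestvina and Brady \cite{BB} attach to a finite flag complex $L$ a group $BB_L$ whose finiteness properties are governed by the topology of $L$. We call two groups \emph{commensurable} if they have isomorphic subgroups of finite index.

\begin{thm}\label{introbb}
For every nonempty finite flag complex $L$ which is not a cone, there is a connected quiver whose cluster modular group is commensurable with $BB_L$.
\end{thm}

It follows that a cluster modular group can be finitely generated without being finitely presented, or of type $F_n$ without being of type $F_{n+1}$. It also follows that finite presentability of $\Gamma(Q)$ cannot be decided from $Q$. None of our quivers has frozen vertices, so mutation is allowed everywhere.

Our construction resembles one of Ford and Serhiyenko \cite{FS}. They obtain the quivers of positroids from a regular grid by deleting and merging vertices, and they observe that a merge can be carried out by mutating along a chain of squares. The chain is restored, a vertex next to it inherits the arrows of another vertex, and one leftover vertex is deleted. We use chains which close up after two steps. Then nothing has to be deleted, so the resulting weighted merges are invertible and generate a group. The regular part of the quiver is restored each time, while the arrows at a few additional vertices keep a record of what was done. Merging the additional vertices of different pieces adds up their records, and this produces the homomorphism whose kernel is $BB_L$.

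Two ingredients of this construction have appeared before. The regular part of our quivers is the case $m=2$ of the quivers $Q_m(\mathfrak g)$ of Inoue, Ishibashi and Oya \cite{IIO}, who, following \cite{ILP}, embed the Weyl group of $\mathfrak g$ in the cluster modular group. A sequence of mutations whose only effect is to add arrows between two vertices was found by Fomin, Igusa and Lee \cite{FIL}. Such constructions exhibit elements of $\Gamma(Q)$. Since finiteness properties do not pass to subgroups, we also have to show that there are essentially no other elements. We do this by a descent on the degrees of cluster variables, in the spirit of the classical descent for Markov triples and of Warkentin's work on forks \cite{W}.

Section 2 collects what we need about mutations and right-angled groups. In Section 3 we introduce our quivers and compute their cluster modular groups up to finite index. Theorems \ref{introten} and \ref{introbb} are deduced from this computation in Section 4.

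\section{Preliminaries}

\subsection{Quiver mutation and cluster modular groups}

We identify a quiver without loops or 2-cycles on a finite vertex set $V$ with the skew-symmetric matrix $(b_{jk})$, where $b_{jk}$ is the number of arrows $j\to k$ minus the number of arrows $k\to j$. Vertices $j$ and $k$ are \emph{neighbors} if $b_{jk}\ne0$. Let $\mathcal F$ be the field of rational functions over $\mathbb Q$ in variables $x_j$, $j\in V$.

\begin{defn}
A \emph{seed} is a quiver on $V$ together with a tuple $(y_j)_{j\in V}$ of free generators of $\mathcal F$. The \emph{mutation} $\mu_k$ reverses the arrows at $k$, replaces $b_{jl}$ for $j,l\neq k$ by
\begin{equation}\label{mutation}
b_{jl}+\tfrac12\bigl(b_{jk}|b_{kl}|+|b_{jk}|b_{kl}\bigr),
\end{equation}
and replaces $y_k$ by
\[
\frac1{y_k}\Bigl(\prod_{b_{jk}>0}y_j^{b_{jk}}+\prod_{b_{kj}>0}y_j^{b_{kj}}\Bigr).
\]
\end{defn}

Our seeds are labeled; that is, we do not identify seeds which differ by a permutation of $V$. Each $\mu_k$ is an involution. We will often use the following consequence of the definition, which we call \emph{locality}. If $j\ne k$ are not neighbors, then $\mu_k$ changes neither the arrows at $j$ nor the variables at $j$ and its neighbors, and $\mu_j\mu_k=\mu_k\mu_j$.

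Fix a quiver $Q$, and let $\Sigma_0=(Q,(x_j))$ be the initial seed. A seed $\Sigma$ is \emph{reachable} if it is obtained from $\Sigma_0$ by mutations. We write $\ell(\Sigma)$ for the least number of mutations needed.

\begin{defn}
The \emph{cluster modular group} $\Gamma(Q)$ is the group of automorphisms $f$ of $\mathcal F$ for which there are a reachable seed $(Q',(y_j))$ and an isomorphism of quivers $\sigma\colon Q\to Q'$ with $f(x_j)=y_{\sigma(j)}$ for all $j$. Let $P(Q)$ be the subgroup of those $f$ for which the seed $(Q,(f(x_j)))$ is itself reachable.
\end{defn}

This is the definition of \cite{ASS}. It agrees with that of \cite{FG} by the synchronicity theorem, see \cite{N}. Allowing $\sigma$ to reverse all arrows enlarges the group by an index of at most two, which does not affect our results.

\begin{lem}\label{pure}
The subgroup $P(Q)$ has finite index in $\Gamma(Q)$.
\end{lem}

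\begin{proof}
Suppose $f$ and $g$ arise from the same permutation $\sigma$ of $V$. Some sequence of mutations takes the seed of $g$ to the seed of $f$. Relabel this sequence by $\sigma^{-1}$ and apply $g^{-1}$ to all variables. The result takes $\Sigma_0$ to $(Q,(g^{-1}f(x_j)))$, so $g^{-1}f\in P(Q)$. Hence the index is at most $|V|!$.
\end{proof}

A quiver is \emph{even} if all $b_{jk}$ are even. By \eqref{mutation} this property is preserved by mutation. A quiver is \emph{balanced} if every vertex has as many incoming as outgoing arrows. The next lemma is a standard fact about gradings, see \cite{G}.

\begin{lem}\label{grading}
Suppose $Q$ is balanced. In every reachable seed the variables are homogeneous rational functions, and their degrees $d_j$ satisfy $\sum_l b_{jl}d_l=0$ for all $j$. The mutation $\mu_k$ replaces $d_k$ by $D_k-d_k$, where
\[
D_k=\sum_{b_{jk}>0}b_{jk}d_j=\sum_{b_{kj}>0}b_{kj}d_j.
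\]
\end{lem}

\begin{proof}
The first assertion holds for $\Sigma_0$, where all $d_j=1$. Suppose it holds for some seed. Then the two sums defining $D_k$ agree, so the variable produced by $\mu_k$ is homogeneous of degree $D_k-d_k$. The equation at $k$ only changes sign. For $j\ne k$, formula \eqref{mutation} shows that the new value of $\sum_l b_{jl}d_l$ is
$-b_{jk}d_k+b_{jk}D_k-b_{jk}(D_k-d_k)=0$.
\end{proof}

\subsection{Right-angled groups}\label{groups}

Let $I$ be a finite set, and let $(m_{ij})_{i,j\in I}$ be a symmetric matrix of nonnegative even integers with zero diagonal. The associated \emph{right-angled Coxeter group} is
\[
W=\langle s_i,\ i\in I\mid s_i^2=1,\ \ s_is_j=s_js_i\text{ whenever }m_{ij}=0\rangle .
\]
It acts on vectors $\theta\in\Z^I$ by
\begin{equation}\label{action}
(s_i\theta)(i)=-\theta(i),\qquad (s_i\theta)(j)=\theta(j)+m_{ij}\theta(i)\quad(j\ne i).
\end{equation}
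It acts dually on a second copy of $\Z^I$, whose elements we denote by $z$. Here $s_i$ subtracts
\[
\langle i,z\rangle=2z(i)-\sum_j m_{ij}z(j)
\]
from the $i$-th coordinate of $z$. We have $w\theta\cdot wz=\theta\cdot z$ for the usual dot product.

The group $W$ is the Weyl group of the generalized Cartan matrix $(2\delta_{ij}-m_{ij})$, and the second action is its action on the root lattice. The element $s_iw$ is shorter than $w$ exactly when $w^{-1}$ sends the $i$-th simple root to a negative root. We need this fact in the following form.

\begin{lem}[{\cite[3.11 and 3.13]{K}}]\label{coxeter}
Suppose $\langle j,z\rangle<0$ for all $j\in I$. Then $s_iw$ is shorter than $w$ if and only if $\langle i,wz\rangle>0$.
\end{lem}

A simplicial complex $L$ is \emph{flag} if every set of pairwise adjacent vertices spans a simplex. Such a complex is a \emph{cone} if some vertex is adjacent to all the others. The \emph{right-angled Artin group} $A_L$ has a generator $g_\gamma$ for each vertex $\gamma$, and a relation $g_\gamma g_\delta=g_\delta g_\gamma$ for each edge. The \emph{Bestvina--Brady group} $BB_L$ is the kernel of the homomorphism $A_L\to\Z$ sending every $g_\gamma$ to $1$.

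A group is of \emph{type $F_n$} if it has a classifying space with finite $n$-skeleton. Thus $F_1$ means finitely generated and $F_2$ means finitely presented. It is of \emph{type $FP_n$} if the trivial module $\Z$ has a projective resolution which is finitely generated up to degree $n$. Both properties depend only on the commensurability class of the group.

\begin{thm}[{\cite[Main Theorem]{BB}}]\label{bb}
Let $L$ be a nonempty finite flag complex and let $n\geq1$. The group $BB_L$ is of type $FP_n$ if and only if the reduced integral homology of $L$ vanishes in degrees less than $n$. It is of type $F_n$ if and only if $L$ is $(n-1)$-connected.
\end{thm}

\section{Quivers arising from closed chains of squares}

In this section we define a family of quivers which is stable under certain pairs of mutations. We then show that, under mild assumptions, these pairs account for all of $P(Q)$.

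\begin{defn}
Let $I$ and $U$ be finite sets. A \emph{triple} $T=(A,\theta,C)$ consists of skew-symmetric matrices $A=(a_{ij})_{i,j\in I}$ and $C=(c_{uv})_{u,v\in U}$ and a family $\theta=(\theta_u)_{u\in U}$ of vectors in $\Z^I$, all with even integer entries. The even quiver $Q(T)$ has two \emph{inner} vertices $i^+,i^-$ for each $i\in I$, and an \emph{outer} vertex for each $u\in U$. For signs $\varepsilon,\varepsilon'$, its arrows are given by
\[
b_{i^\varepsilon j^{\varepsilon'}}=\varepsilon\varepsilon' a_{ij},\qquad
b_{u\,i^\varepsilon}=\theta_u(i),\qquad b_{uv}=c_{uv}.
\]
\end{defn}

Thus each pair with $a_{ij}>0$ contributes an oriented square
\[
\xymatrix@R=18pt@C=24pt{i^+\ar[r]&j^+\ar[d]\\ j^-\ar[u]&i^-\ar[l]}
\]
whose sides have multiplicity $a_{ij}$. Every inner neighbor of $i^+$ lies on a path of length two between $i^+$ and $i^-$. This is the pattern along a chain of squares in \cite[Section 4]{FS}, with the chain closed up after two steps, so that its two diagonal arrows cancel.

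Mutating along the closed chain preserves the shape of the inner part. Meanwhile, each inner neighbor $j^\pm$ inherits $|a_{ij}|$ copies of the outer arrows of $i^\pm$.

\begin{lem}\label{reflection}
For $i\in I$ we have $\mu_{i^+}\mu_{i^-}Q(T)=Q(T')$, where $T'$ is obtained from $T$ by the following changes.
\begin{enumerate}[(a)]
\item The $i$-th row and column of $A$ change sign.
\item Each $\theta_u$ is replaced by $s_i\theta_u$, as in \eqref{action} with $m_{jl}=|a_{jl}|$.
\item Each $c_{uv}$ increases by $\theta_u(i)\,|\theta_v(i)|-|\theta_u(i)|\,\theta_v(i)$, which is a multiple of $8$.
\end{enumerate}
\end{lem}

\begin{proof}
The vertices $i^+$ and $i^-$ are not neighbors. Hence the arrows at both are reversed, and for any two other vertices $p,q$ the entry $b_{pq}$ increases by
\[
\tfrac12\sum_{k\in\{i^+,i^-\}}\bigl(b_{pk}|b_{kq}|+|b_{pk}|b_{kq}\bigr).
\]
Replacing $k=i^+$ by $k=i^-$ changes the sign of $b_{pk}$ if $p$ is inner, and does not change it if $p$ is outer. So the increase is zero when $p$ and $q$ are both inner. It equals $\theta_u(i)|a_{ij}|$ when $p=u$ and $q=j^\pm$, and it equals the expression in (c) when $p=u$ and $q=v$. That expression is either $0$ or $\pm2\theta_u(i)\theta_v(i)$, so it is divisible by $8$.
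\end{proof}

Let $W$ be the right-angled Coxeter group of the matrix $(|a_{ij}|)$. By locality, the operations $\mu_{i^+}\mu_{i^-}$ are involutions, and the operations for $i$ and $j$ commute when $a_{ij}=0$. Therefore $s_i\mapsto\mu_{i^+}\mu_{i^-}$ defines an action of $W$ on the triples with the given matrix $(|a_{ij}|)$, and on the seeds whose quivers come from such triples. The effect on $(\theta,C)$ does not depend on the signs in $A$. We write
\[
G(T)=\{w\in W\mid w\text{ fixes }(\theta,C)\}.
\]

Next we turn to arbitrary sequences of mutations. Let $Q$ be balanced, and let $\Sigma$ be a reachable seed with degrees $d_j$. We call a vertex $j$ a \emph{peak} of $\Sigma$ if $d_j>d_l$ for every neighbor $l$ of $j$, and a \emph{descent} of $\Sigma$ if $\ell(\mu_j\Sigma)<\ell(\Sigma)$. Two peaks are never neighbors.

\begin{lem}\label{peaks}
Let $Q$ be an even balanced quiver in which every vertex has at least four incoming arrows. The following statements hold for every reachable seed $\Sigma$.
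\begin{enumerate}[(a)]
\item All degrees $d_j$ are positive.
\item A vertex is a peak of $\Sigma$ if and only if it is a descent of $\Sigma$.
\item If $j$ is not a peak of $\Sigma$, then $j$ is a peak of $\mu_j\Sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
We use induction on $\ell(\Sigma)$. In $\Sigma_0$ all degrees equal $1$, and there are neither peaks nor descents. Mutation at $j$ produces a variable of degree $D_j-1\ge3$, which gives (c).

Now let $\Sigma\ne\Sigma_0$. Let $k$ be any descent of $\Sigma$, and put $\Sigma'=\mu_k\Sigma$. The lemma holds for $\Sigma'$, and $k$ is not a descent of $\Sigma'$. By (b) and (c) for $\Sigma'$, the vertex $k$ is a peak of $\Sigma$. So every descent of $\Sigma$ is a peak. Moreover $k$ has a neighbor, because an isolated vertex stays isolated under all mutations. Hence $d_k>0$, which proves (a).

Fix one such $k$. It remains to prove, for $j\ne k$, that (c) holds and that $j$ is a descent if it is a peak. There are two cases.

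Suppose $j$ is a neighbor of $k$. Let $M$ be the largest degree of a neighbor of $j$ in $\Sigma$. Then $M\ge d_k>d_j$, so $j$ is not a peak. A neighbor of degree $M$ is joined to $j$ by at least two arrows, and all degrees are positive, so $D_j\ge2M$. The new degree at $j$ is therefore $D_j-d_j>M$. This gives (c).

Suppose $j$ is not a neighbor of $k$. By locality, the arrows at $j$ and the degrees of $j$ and its neighbors are the same in $\Sigma$ and $\Sigma'$. So (c) is inherited from $\Sigma'$. If $j$ is a peak of $\Sigma$, then it is a peak of $\Sigma'$, and hence a descent of $\Sigma'$. In that case
\[
\ell(\mu_j\Sigma)=\ell(\mu_k\mu_j\Sigma')\le\ell(\Sigma')<\ell(\Sigma).\qedhere
\]
\end{proof}

\begin{defn}\label{admissible}
A triple $T$ is \emph{admissible} if it satisfies the following conditions.
\begin{enumerate}[(1)]
\item $\det A\ne0$.
\item $\sum_u\theta_u=0$, and every linear relation among the $\theta_u$ is a multiple of this one.
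\item For every $u\in U$ we have $2\sum_i\theta_u(i)+\sum_vc_{uv}=0$.
\item For every $u\in U$, some $c_{uv}$ is not divisible by $8$.
\item Every vertex of $Q(T)$ has at least four incoming arrows.
\end{enumerate}
\end{defn}

The equalities in (2) and (3) say that $Q(T)$ is balanced. So, by (5), Lemma \ref{peaks} applies to $Q(T)$. We can now compute the cluster modular group.

\begin{thm}\label{computation}
If $T$ is admissible, then $P(Q(T))$ is isomorphic to a subgroup of finite index in $G(T)$. In particular, $\Gamma(Q(T))$ is commensurable with $G(T)$.
\end{thm}

\begin{proof}
Let $\Sigma_0$ be the initial seed of $Q(T)$. We first claim that every reachable seed $\Sigma$ whose quiver is $Q(T')$, for some $T'=(A',\theta',C')$ in the $W$-orbit of $T$, lies in the $W$-orbit of $\Sigma_0$.

By Lemma \ref{reflection}, conditions (1), (2) and (4) also hold for $T'$. Indeed, $A'$ differs from $A$ by signs of rows and columns, the $\theta'_u$ are the images of the $\theta_u$ under a single invertible linear map, and $C'\equiv C$ modulo $8$. The equations of Lemma \ref{grading} at the vertices $i^+$ and $i^-$ of $\Sigma$ read
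\[
\pm\sum_{j\in I}a'_{ij}\,(d_{j^+}-d_{j^-})-\sum_{u\in U}\theta'_u(i)\,d_u=0 .
\]
Since this holds with both signs, each of the two sums vanishes for every $i$. Conditions (1) and (2) now give
\begin{equation}\label{equal}
d_{j^+}=d_{j^-}\ \text{ for all } j\in I,\qquad d_u=d_v\ \text{ for all }u,v\in U.
\end{equation}

We prove the claim by induction on $\ell(\Sigma)$. If $\Sigma\ne\Sigma_0$, then $\Sigma$ has a descent, which is a peak by Lemma \ref{peaks}. By (4) and \eqref{equal}, every outer vertex has a neighbor of the same degree. So the peak is $i^+$ or $i^-$ for some $i$. These two vertices have the same neighbors, and the same degree by \eqref{equal}, so both are peaks. By locality $i^+$ is still a peak of $\mu_{i^-}\Sigma$. Applying Lemma \ref{peaks}(b) twice, we find that $\ell(s_i\Sigma)<\ell(\Sigma)$. The quiver of $s_i\Sigma$ is $Q(s_iT')$, so the claim follows by induction.

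Next we show that $w\Sigma_0\ne\Sigma_0$ for $w\ne1$. More precisely, we prove two statements by induction on the length of $w$: if $w\neq1$ then $w\Sigma_0$ has a peak, and if $j^+$ or $j^-$ is a peak of $w\Sigma_0$ then $s_jw$ is shorter than $w$. There is nothing to prove for $w=1$. Otherwise write $w=s_iw'$ with $w'$ shorter than $w$. By induction neither $i^+$ nor $i^-$ is a peak of $w'\Sigma_0$. By Lemma \ref{peaks}(c) and locality, both are peaks of $w\Sigma_0$. Suppose $j^\varepsilon$ is a peak of $w\Sigma_0$ with $j\ne i$. It is not a neighbor of $i^\pm$, so $a_{ij}=0$, and by locality it is a peak of $w'\Sigma_0$. Hence $s_jw'$ is shorter than $w'$, and $s_jw=s_is_jw'$ is shorter than $w$.

We have shown that $w\mapsto w\Sigma_0$ is a bijection from the stabilizer $W_T$ of $T$ to the set of reachable seeds with quiver $Q(T)$. These seeds are exactly the images $f(\Sigma_0)$ with $f\in P(Q(T))$. Write $w\Sigma_0=f_w(\Sigma_0)$. Automorphisms of $\mathcal F$ commute with mutations, so $f_{ww'}=f_{w'}f_w$. Thus $w\mapsto f_w^{-1}$ is an isomorphism from $W_T$ to $P(Q(T))$. Finally, $W_T$ has finite index in $G(T)$, because the orbit of $A$ is finite. The last assertion of the theorem follows from Lemma \ref{pure}.
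\end{proof}

\begin{exmp}\label{ten}
Let $I=\{1,2,3,4\}$ and $U=\{u,v\}$, and define $T$ by
\[
a_{ij}=2\ \text{ for } i<j,\qquad \theta_u=-\theta_v=2\cdot(-11,21,1,0),\qquad c_{uv}=-44 .
\]
The quiver $Q(T)$ has ten vertices. The Pfaffian of $A$ is $4$, we have $2\sum_i\theta_u(i)=44$, and $44$ is not divisible by $8$. Conditions (2) and (5) are clear, so $T$ is admissible.

Here $W$ is the free product of four groups of order two. Throughout the orbit of $T$ we have $\theta_u=-\theta_v=2h$ for some $h\in\Z^4$. By Lemma \ref{reflection}, the generator $s_i$ negates $h_i$, adds $2h_i$ to the other three coordinates, and adds $8h_i|h_i|$ to $c_{uv}$. Starting from $h=(-11,21,1,0)$, we apply six generators in turn.
\[
\begin{array}{c|c|c}
\text{generator}& h_i\text{ before the step}& h\text{ after the step}\\ \hline
s_3&1&(-9,23,-1,2)\\
s_1&-9&(9,5,-19,-16)\\
s_2&5&(19,-5,-9,-6)\\
s_3&-9&(1,-23,9,-24)\\
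s_1&1&(-1,-21,11,-22)\\
s_3&11&(21,1,-11,0)
\end{array}
\]
The total change in $c_{uv}$ is $8(1-81+25-81+1+121)=-112$. The last vector is the starting vector with its first three coordinates permuted cyclically, and the rule is symmetric in the coordinates. So we may repeat the six steps twice more with permuted indices. This gives an element $t\in\langle s_1,s_2,s_3\rangle$, a product of $18$ generators, which fixes $\theta$ and adds $-336$ to $c_{uv}$. (These steps follow the river of the form $5x^2+11xy-5y^2$ in Conway's topograph \cite{C}.)
\end{exmp}

\section{Failure of finiteness properties}

We now apply Theorem \ref{computation}. The next two theorems are the precise versions of Theorems \ref{introten} and \ref{introbb}.

\begin{thm}\label{mainten}
The cluster modular group of the quiver in Example \ref{ten} has a subgroup of finite index which is free of infinite rank. In particular, it is not finitely generated.
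\end{thm}

\begin{thm}\label{mainbb}
Let $L$ be a finite flag complex with $N\ge1$ vertices which is not a cone. Then there is a connected quiver $Q_L$ with $13N+2$ vertices, computable from $L$, such that $\Gamma(Q_L)$ is commensurable with $BB_L$.
\end{thm}

\begin{cor}\label{maincor}
\leavevmode
\begin{enumerate}[(a)]
\item For every $n\ge1$ there is a cluster modular group of type $F_n$ but not of type $F_{n+1}$. In particular, there is one which is finitely generated but not finitely presented.
\item There is a cluster modular group which is of type $FP_n$ for all $n$ but is not finitely presented.
\item No algorithm decides, given a quiver $Q$, whether $\Gamma(Q)$ is finitely presented. This remains true if $\Gamma(Q)$ is known to be finitely generated.
\end{enumerate}
\end{cor}

\begin{proof}[Proof of Corollary \ref{maincor}]
We combine Theorems \ref{mainbb} and \ref{bb}, noting that a complex which is not contractible is not a cone. For (a), take a flag triangulation of the $n$-sphere. For (b), take a flag triangulation of a finite acyclic complex which is not simply connected, such as the Poincar\'e homology sphere with an open ball removed.

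For (c), start from a finite group presentation. By subdividing its presentation complex, we compute a connected flag complex $L$ whose fundamental group is the given group. If $L$ is a cone, the group is trivial. Otherwise $\Gamma(Q_L)$ is finitely generated, and it is finitely presented exactly when the given group is trivial. By the Adian--Rabin theorem \cite[Section IV.4]{LS}, triviality is undecidable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainten}]
Let $H\subset W$ be the stabilizer of $\theta$. The amount which an element of $W$ adds to $c_{uv}$ depends on $\theta$ but not on $C$. So this amount defines a homomorphism $\chi\colon H\to\Z$, whose kernel is $G(T)$.

By Example \ref{ten} we have $t\in H$ and $\chi(t)\ne0$, so $t$ has infinite order. Since $\theta_u(4)=\theta_v(4)=0$, we also have $s_4\in G(T)$. Hence $G(T)$ contains the elements $t^ns_4t^{-n}$ for all $n\in\Z$. They are distinct, because $W$ is the free product of $\langle s_1,s_2,s_3\rangle$ and $\langle s_4\rangle$. Thus $G(T)$ is infinite.

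The elements of even length form a free subgroup $F$ of index two in $W$, which contains $t$. Therefore $G(T)\cap F$ is a nontrivial normal subgroup of infinite index in the free group $H\cap F$. By a theorem of Schreier \cite[Section I.3]{LS}, such a subgroup is not finitely generated. So $G(T)\cap F$ is free of infinite rank, and so is each of its subgroups of finite index. The result now follows from Theorem \ref{computation} and Lemma \ref{pure}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainbb}]
Let $S$ be the vertex set of $L$. We call two distinct elements of $S$ \emph{linked} if they are not joined by an edge. Since $L$ is not a cone, every element is linked to some other one. We will construct an admissible triple $T$ such that $G(T)$ is isomorphic to a subgroup of finite index in $BB_L$. By Theorem \ref{computation}, we may then take $Q_L=Q(T)$.

\medskip
\noindent\emph{Step 1: the triple.} Let $I$ consist of elements $\alpha_{\gamma r}$ and $\beta_{\gamma r}$, where $\gamma\in S$ and $r\in\{1,2,3\}$. Put $(\lambda_1,\lambda_2,\lambda_3)=(1,2,0)$, and choose any skew-symmetric matrix $A$ with
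\[
|a_{ij}|=\begin{cases}
2&\text{if }\{i,j\}=\{\alpha_{\gamma r},\beta_{\gamma r}\},\\
4\lambda_r\lambda_{r'}&\text{if }i\in\{\alpha_{\gamma r},\beta_{\gamma r}\},\ j\in\{\alpha_{\delta r'},\beta_{\delta r'}\},\text{ and $\gamma,\delta$ are linked},\\
0&\text{otherwise.}
\end{cases}
\]
For integers $k_1,k_2,k_3$, let $[k_1,k_2,k_3]_\gamma\in\Z^I$ be the vector with entries $2k_r$ at $\alpha_{\gamma r}$ and $-2k_r$ at $\beta_{\gamma r}$, and zeros elsewhere. For each $\gamma$ we take three outer vertices, with vectors $[2,-1,1]_\gamma$, $[2,-1,0]_\gamma$ and $[-4,2,-1]_\gamma$. We merge all vertices of the second kind into one vertex $u$, and all vertices of the third kind into one vertex $v$. Thus $U=\{u_\gamma\mid\gamma\in S\}\cup\{u,v\}$, and
\[
\theta_{u_\gamma}=[2,-1,1]_\gamma,\qquad
\theta_u=\sum_{\gamma\in S}[2,-1,0]_\gamma,\qquad
\theta_v=\sum_{\gamma\in S}[-4,2,-1]_\gamma .
\]
Finally, let $C$ be the matrix of an oriented cycle of double arrows passing once through each element of $U$. The quiver $Q(T)$ has $12N+(N+2)$ vertices. It is connected, since $v$ is a neighbor of every inner vertex.

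We check Definition \ref{admissible}. Modulo $2$, the matrix $A/2$ is a permutation matrix, which gives (1). The sum of all the outer vectors is zero. In any linear relation among them, the coordinate $\alpha_{\gamma3}$ shows that $\theta_{u_\gamma}$ and $\theta_v$ have the same coefficient. The coordinate $\alpha_{\gamma1}$ then shows that $\theta_u$ has this coefficient too. This gives (2). Each outer vector and each row of $C$ has sum zero, which gives (3), and (4) is clear. Finally, every vertex receives at least two arrows from inner vertices and at least two from outer vertices, which gives (5).

\medskip
\noindent\emph{Step 2: the stabilizer of $\theta$.} Let $I'\subset I$ be the set of indices with $r\le2$, and let $W'$ be the corresponding subgroup of $W$. Since $\lambda_3=0$, we have
\[
W=W'\times\prod_{\gamma\in S}W_\gamma,\qquad W_\gamma=\langle s_{\alpha_{\gamma3}},s_{\beta_{\gamma3}}\rangle,
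\]
and each factor acts on its own set of coordinates. The group $W_\gamma$ is infinite dihedral, and both of its generators negate $[0,0,1]_\gamma$. Put
\[
t_\gamma=s_{\beta_{\gamma3}}s_{\alpha_{\gamma3}},\qquad \eta_\gamma=[2,-1,0]_\gamma .
\]
Then the stabilizer of $\theta$ in $W$ is $H'\times\prod_\gamma\langle t_\gamma\rangle$, where $H'$ consists of the elements of $W'$ which fix every $\eta_\gamma$.

Let $K\subset W'$ be generated by the involutions
\[
p_\gamma=s_{\alpha_{\gamma1}}s_{\alpha_{\gamma2}},\qquad q_\gamma=s_{\beta_{\gamma1}}s_{\beta_{\gamma2}}\qquad(\gamma\in S).
\]
Both $p_\gamma$ and $q_\gamma$ fix $\eta_\delta$ for $\delta\ne\gamma$, and both send $\eta_\gamma$ to $-\eta_\gamma$. Indeed, by \eqref{action} they negate the four nonzero entries of $\eta_\gamma$, and they add $\pm8\lambda_{r'}(2\lambda_1-\lambda_2)=0$ to the entries at $\alpha_{\delta r'}$ and $\beta_{\delta r'}$ for $\delta$ linked to $\gamma$.

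We claim that $H'\subset K$. Consider the dual action of $W'$ on $\Z^{I'}$, and let
\[
Z=\{z\in\Z^{I'}\mid\eta_\gamma\cdot z=0\text{ for all }\gamma\}.
\]
This set is preserved by $K$. It contains the vector $\one$ with all entries equal to $1$, and hence it contains $w\one$ for every $w\in H'$. So it is enough to show that an element $w\in W'$ with $w\one\in Z$ lies in $K$.

For $z\in Z$ and fixed $\gamma$, the equation $\eta_\gamma\cdot z=0$ says that $z(\alpha_{\gamma r})-z(\beta_{\gamma r})=\lambda_re$ for $r=1,2$, where $e$ does not depend on $r$. Put
\[
E=4\sum_{\delta\text{ linked to }\gamma}\ \sum_{r'=1}^2\lambda_{r'}\bigl(z(\alpha_{\delta r'})+z(\beta_{\delta r'})\bigr).
\]
Then for $r=1,2$ we have
\begin{equation}\label{signs}
\langle\alpha_{\gamma r},z\rangle=\lambda_r(2e-E),\qquad
\langle\beta_{\gamma r},z\rangle=\lambda_r(-2e-E).
\end{equation}
For $z=\one$ we have $e=0$ and $E>0$, since $\gamma$ is linked to some $\delta$. So Lemma \ref{coxeter} applies to $W'$ and $\one$.

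Now let $w\ne1$ satisfy $w\one\in Z$. Some generator shortens $w$ on the left. Suppose it is $s_{\alpha_{\gamma1}}$ or $s_{\alpha_{\gamma2}}$; the case of $\beta_{\gamma r}$ is the same with $q_\gamma$ in place of $p_\gamma$. By Lemma \ref{coxeter} and \eqref{signs}, both numbers $\langle\alpha_{\gamma r},w\one\rangle$ are positive. Applying $s_{\alpha_{\gamma2}}$ does not change the number with $r=1$. So, by Lemma \ref{coxeter} again, $p_\gamma w$ is shorter than $w$. Since $p_\gamma w\one\in Z$, induction on length gives $w\in K$. This proves the claim.

Let $K$ act on the set of sign vectors $\{\pm1\}^S$, with $p_\gamma$ and $q_\gamma$ changing the sign $\varepsilon_\gamma$. We have shown that $H'$ is the kernel of this action.

\medskip
\noindent\emph{Step 3: comparison with $A_L$.} The involutions $p_\gamma,q_\gamma$ commute with $p_\delta,q_\delta$ whenever $\gamma$ and $\delta$ are joined in $L$, and these relations give a presentation of $K$. To see this, send all generators of $W'$ with $r=2$ to the identity. This maps $p_\gamma,q_\gamma$ to the standard generators of the Coxeter group on the indices with $r=1$, which has exactly this presentation.

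We now use the comparison of Davis and Januszkiewicz \cite{DJ}. Consider the Cayley complex of $K$, with one edge for each pair of elements differing by a generator and one square for each commutation cycle. It is simply connected, and $H'$ acts freely on it. The quotient $X$ has vertex set $\{\pm1\}^S$. Two sign vectors which differ only at $\gamma$ are joined by two edges, labeled $p_\gamma$ and $q_\gamma$. Over each two-dimensional face of the cube whose directions $\gamma,\delta$ are joined in $L$ there are four squares, one for each choice of a label in each direction.

Orient the $p_\gamma$-edges from $\varepsilon_\gamma=1$ to $\varepsilon_\gamma=-1$, orient the $q_\gamma$-edges the other way, and relabel all of them by $g_\gamma$. Now each vertex has one outgoing and one incoming edge labeled $g_\gamma$, and each commutator relation of $A_L$ bounds exactly one square starting at each vertex. So $X$ is the covering space of the presentation complex of $A_L$ corresponding to the subgroup
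\[
A_L^{\mathrm{ev}}=\{g\in A_L\mid n_\gamma(g)\text{ is even for all }\gamma\},
\]
where $n_\gamma(g)$ is the exponent sum of $g_\gamma$ in $g$. Hence $H'\cong\pi_1(X)\cong A_L^{\mathrm{ev}}$.

Under this identification, $n_\gamma(w)$ is computed by applying the letters of a word for $w\in H'$ one at a time, starting with all signs equal to $1$. A letter $p_\gamma$ contributes the current sign $\varepsilon_\gamma$, and a letter $q_\gamma$ contributes $-\varepsilon_\gamma$.

\medskip
\noindent\emph{Step 4: the effect on $C$.} After applying some letters of $K$, with resulting signs $\varepsilon$, the entries of the outer vectors at $(\alpha_{\gamma1},\alpha_{\gamma2})$ are as follows. They equal $\varepsilon_\gamma(4,-2)$ for $u_\gamma$ and for $u$, they equal $\varepsilon_\gamma(-8,4)$ for $v$, and they vanish for the other outer vertices. By Lemma \ref{reflection}(c), applying $p_\gamma$ adds
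\[
\varepsilon_\gamma(64-16)=48\,\varepsilon_\gamma
\]
to both $c_{u_\gamma v}$ and $c_{uv}$. It does not affect any other pair of outer vertices, since only entries of opposite signs contribute. The entries at $(\beta_{\gamma1},\beta_{\gamma2})$ are the negatives of those above, so $q_\gamma$ adds $-48\,\varepsilon_\gamma$ instead. In the same way, each of the two factors of $t_\gamma$ adds $8$ to $c_{u_\gamma v}$ and affects no other pair.

Consequently, for $w\in H'$ and integers $k_\gamma$, the element $w\prod_\gamma t_\gamma^{k_\gamma}$ fixes $C$ if and only if
\[
48\,n_\gamma(w)+16\,k_\gamma=0\ \text{ for all }\gamma,\qquad\text{and}\qquad 48\sum_{\gamma\in S}n_\gamma(w)=0 .
\]
The first set of equations determines the integers $k_\gamma=-3n_\gamma(w)$. The last equation, which comes from the merged vertices $u$ and $v$, says that $w\in BB_L$. Projection to $H'$ is therefore an isomorphism
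\[
G(T)\cong A_L^{\mathrm{ev}}\cap BB_L .
\]
The group on the right has finite index in $BB_L$, as required.
\end{proof}

\begin{remark}
By Lemma \ref{peaks}, all cluster variables in our examples have positive degree. A green-to-red sequence would end at variables whose $g$-vectors are the negatives of the standard basis vectors, and these would have degree $-1$. So our quivers have no such sequence. By the results of \cite{M} used in \cite{FS}, they cannot be obtained from a Grassmannian quiver by mutations and deletions. We do not know whether $\Gamma(Q)$ is finitely generated whenever $Q$ has a green-to-red sequence.
\end{remark}

\end{document}
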